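\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}
\title[Flag-transitive 6-designs]{The Finiteness of Flag-transitive 6-Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B05; Secondary 20B25, 11D61}
\keywords{Flag-transitive design, Cameron--Praeger conjecture, affine group, power sum}

\begin{abstract}
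Cameron and Praeger proved in 1993 that a non-trivial flag-transitive $t$-$(v,k,\lambda)$ design has $t\le 6$. They conjectured that $t=6$ does not occur, even for block-transitive designs. This has since been confirmed for Steiner designs and under various restrictions on $k$ or $\lambda$. We prove that there are at most finitely many non-trivial flag-transitive $6$-designs, with no restriction on the parameters. The essential case is that of the group $AGL(d,2)$. There a moment inequality and the classification of the finite simple groups force an arithmetic structure on the block size, which we show to be incompatible with the divisibility conditions of the design.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$t$-$(v,k,\lambda)$ design} $\D=(X,\B)$ consists of a set $X$ of $v$ \emph{points} and a set $\B$ of $b>0$ subsets of size $k\ge t$, the \emph{blocks}, such that any $t$ points lie in exactly $\lambda$ blocks. It is \emph{non-trivial} if not every $k$-subset is a block, which implies $t<k<v-t$. It is a \emph{Steiner design} if $\lambda=1$. A \emph{flag} is a pair $(x,B)$ with $x\in B\in\B$. We call $\D$ \emph{flag-transitive} (or \emph{block-transitive}) if some group $G\le\Aut(\D)$ is transitive on the flags (or blocks).

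The flag-transitive Steiner $t$-designs with $t\ge3$ were classified by M.~Huber \cite{Hu4,HuBook}. For $t\ge4$ only the four Witt designs occur. For arbitrary $\lambda$ there are many more examples. The images of a hyperplane of $\F_{2^n}$ under $PGL(2,2^n)$ give infinitely many flag-transitive $4$-designs (cf.~\cite{Al69}), and there is a flag-transitive $5$-$(256,24,\lambda)$ design \cite{CP} (cf.~\cite{Al71}). The basic question is how large $t$ can be. P.~J.~Cameron and C.~E.~Praeger \cite{CP} proved that $t\le6$ for non-trivial flag-transitive designs and $t\le7$ for block-transitive ones. They conjectured that there is no non-trivial block-transitive $6$-design.

For $\lambda=1$ the conjecture was proved by Huber \cite{HuCP}, apart from a family of groups recently excluded by X.~Wang, Z.~Huang and W.~Liu \cite{WHL}. It is also known for $k\le100$, and for $k\le10000$ if the group is almost simple (see the account in \cite{WHL}). All these results bound $\lambda$ or $k$. For $G=AGL(d,2)$ and unrestricted parameters the order of the group gives no useful information, and to our knowledge this case has remained open for flag-transitive designs as well.

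We settle the flag-transitive case of the conjecture up to finitely many possible exceptions.

\begin{mthm}
There is an absolute constant $v_0$ such that every non-trivial flag-transitive $t$-$(v,k,\lambda)$ design with $v>v_0$ has $t\le5$. Thus there are at most finitely many non-trivial flag-transitive $6$-designs.
\end{mthm}

The proof gives no value for $v_0$. It therefore does not exclude sporadic examples, and the block-transitive conjecture remains open.

The argument for $G=AGL(d,2)$ has two halves. A block is an orbit of an affine group, and the sixth moment of its Fourier transform is small. We deduce that a large part of $k$ is a bounded sum of powers of $2$, or divides such a sum (Section~\ref{orbits}). On the other hand, $2^d-3$ and $2^d-5$ divide $(k-1)\cdots(k-5)$, and we show that this is impossible for such $k$ (Section~\ref{arith}).

Several ideas are borrowed. The counting of affine planes in a block goes back to \cite{Al71,CP}. Our auxiliary polynomials are modelled on Runge's method and on Coppersmith's \cite{Cop}. Differentiating the equation of a curve with respect to a parameter is a device of Xu \cite{Xu}. The use of integral points to recognize power sums is familiar from \cite{De,CZ}, and the reduction for affine groups without a fixed point follows \cite{AG}.

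\section{Definitions and Preliminary Results}\label{prelim}

\subsection{Designs and moments}

\begin{prop}[\cite{CP,RW}]\label{start}
Let $\D$ be a non-trivial $6$-design. Then $b\ge\binom v3$, and every block-transitive group $G\le\Aut(\D)$ is $3$-homogeneous on the points.
\end{prop}

By the classification of the finite $3$-homogeneous groups (see the list in \cite{Hu7}), for $v>32$ such a group is of one of two types.

\smallskip
{\bf (A) Affine Type:} $G=AGL(d,2)$ and $v=2^d$.

\smallskip
{\bf (B) Almost Simple Type:} either $G\ge A_v$, or $PSL(2,q)\le G\le P\Gamma L(2,q)$ and $v=q+1$.
\smallskip

Let $W$ be an affine space over $\F_2$, and let $W^*$ be the dual of its space of directions. For $u\in W^*$ put $\chi_u=(-1)^{\tilde u}$, where $\tilde u$ is one of the two affine functions with linear part $u$. The \emph{spectrum} of a real function on $W$ is the set of $u$ occurring in its expansion in the $\chi_u$. For $\emptyset\ne\Omega\subseteq W$ define
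\[
\widehat\Omega(u)=\sum_{x\in\Omega}\chi_u(x),\qquad
M(\Omega)=\frac1{|W|\,|\Omega|^3}\sum_{u\ne0}\widehat\Omega(u)^6 .
\]

\begin{lem}\label{design}
Let $AGL(d,2)$ act flag-transitively on a $6$-design with $v=2^d$ points, and let $B$ be a block. Then $M(B)\le15$, and
\begin{equation}\label{div}
v-3\mid(k-1)(k-2)(k-3),\qquad v-5\mid(k-1)(k-2)\cdots(k-5).
\end{equation}
\end{lem}

\begin{proof}
Among all $4$-subsets of $AG(d,2)$, the planes have proportion $1/(v-3)$. Among all $6$-subsets, those contained in a $3$-dimensional flat have proportion $15/((v-3)(v-5))$. By double counting and block-transitivity, the same proportions hold among the subsets of $B$. By flag-transitivity they hold among the subsets of $B$ through a given point of $B$. Hence $\binom{k-1}3/(v-3)$ and $15\binom{k-1}5/((v-3)(v-5))$ are integers, which gives \eqref{div}.

For fixed $u\ne0$, the number $\widehat B(u)^6$ is a polynomial of degree $6$ in the indicator function of $B$. So its mean over the blocks equals its mean over all $k$-subsets. By \cite[Thm.\,4]{Hoe} this is at most the sixth moment of a sum of $k$ independent signs, hence at most $15k^3$. As the group is transitive on the blocks and on the $u\ne0$, we get $M(B)\le15$.
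\end{proof}

\begin{lem}\label{moment}
Let $\Omega$ be an orbit of a group $L$ of affine transformations of $W$.
\begin{enumerate}
\item[(a)] $M(\Omega)\ge(1-|\Omega|/|W|)^3$.
\item[(b)] If some non-constant $L$-invariant function has a spectrum of size $s$, then $M(\Omega)\ge|\Omega|^3/\bigl(|W|(s+1)^{12}\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by convexity from Parseval's identity $\sum_{u\ne0}\widehat\Omega(u)^2=|\Omega|\,|W\setminus\Omega|$.

For (b), let $\varphi$ be the function and $\varphi_0$ its value on $\Omega$. Write $(\varphi-\varphi_0)^2=\sum a_u\chi_u$, with $\chi_0=1$. There are at most $(s+1)^2$ terms, and $|a_u|\le a_0\ne0$ because the function is non-negative and non-zero. Summing over $\Omega$ gives $\sum a_u\widehat\Omega(u)=0$. So $|\widehat\Omega(u)|\ge|\Omega|/(s+1)^2$ for some $u\ne0$.
\end{proof}

\begin{lem}\label{fibre}
Let $B$ be an orbit of an affine group on $A$, and let $W$ be the quotient of $A$ by an invariant space of directions. Let $\Omega$ be the image of $B$ in $W$, let $A'$ be a fibre meeting $B$, and put $B'=B\cap A'$. Then $|B|=|\Omega||B'|$, and
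\[
M(B)\ge M(\Omega)\,\frac{|B'|^3}{|A'|},\qquad M(B)\ge\frac{M(B')}{|\Omega|^2}.
\]
\end{lem}

\begin{proof}
The fibres meeting $B$ are permuted transitively. For $w\in W^*$ we therefore have $\widehat B(w)=\pm|B'|\widehat\Omega(w)$, which gives the first inequality.

Now let $u$ extend a non-zero functional $u'$ on the directions of $A'$. For $x\in W$ let $f(x)$ be the sum of $\chi_u$ over the points of $B$ in the fibre of $x$. Convexity and Parseval's identity give
\[
\sum_{w\in W^*}\widehat B(u+w)^6\ge|W|\Bigl(\sum_xf(x)^2\Bigr)^3\ge|W|\sum_xf(x)^6 .
\]
Summing over $u'$ yields $|W||\Omega|\sum_{u'\ne0}\widehat{B'}(u')^6$ on the right. This is the second inequality.
\end{proof}

\subsection{Asymptotic conventions}\label{conv}

The affine case will be treated by considering an infinite sequence of examples with $v=2^d\to\infty$. Until the end of Section~\ref{orbits}, numbers, groups and spaces are sequences indexed like $v$. We fix a non-principal ultrafilter on the index set and take all limits along it. A statement is regarded as true if it holds on a member of the ultrafilter. Thus rational sequences form a field, bounded integer sequences are constant, and one of finitely many alternatives always holds throughout.

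The \emph{exponent} of $x$ is $\|x\|=\lim\log|x|/\log v$. For a finite set $S$ we write $\|S\|$ for the exponent of $|S|$. A non-zero rational is \emph{negligible} if its numerator and denominator have exponent $0$.

Let $\OO$ be the ring of rationals $x$ with $\|x\|<\infty$ and negligible denominator. Its units are the negligible numbers. We write $x\preceq y$ if $y\in x\OO$, and $x\sim y$ if $x/y$ is negligible. Every element of $\OO$ is a unit times an integer. So greatest common divisors exist and have their usual properties, and a non-zero element of $\OO$ has exponent at least $0$.

A \emph{power sum} is a fixed $\Q$-linear combination of finitely many sequences $2^m$, with integers $m=O(d)$. A \emph{decomposition} of a positive integer $x$ is a relation
\[
x\sim U\,D\,c\qquad\text{with}\qquad D\preceq F .
\]
Here $D,c$ are positive integers, $U,F\in\OO$ are non-zero power sums, and $F$ is a unit times an odd integer.

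\subsection{Linear groups}

We use the following results.

\smallskip
(F1) \cite[Thm.\,0.2]{LP}. If $s$ is bounded, a finite subgroup of $GL(s,\overline{\F}_2)$ has normal subgroups $N_3\le N_2\le N_1$ as follows. The index of $N_1$ is bounded, $N_3$ is a $2$-group, and $N_2/N_3$ is abelian of odd order. The quotient $N_1/N_2$ is a direct product of simple groups of Lie type in characteristic $2$, whose number and ranks are bounded.

\smallskip
(F2) \cite[II.5.16]{SS}. In a finite group of Lie type in characteristic $2$, a nilpotent subgroup of odd order normalizes a maximal torus defined over the ground field.

\smallskip
(F3) \cite[\S5.4]{KL}. Let $T$ be quasisimple of Lie type over $\F_q$, with $q$ even and unbounded, and of untwisted rank $\rho$. Let $S$ be a non-trivial irreducible $\F_2T$-module with endomorphism field $\F_Q$. Then $S\otimes_{\F_Q}\overline\F_2$ is a tensor product of $e\ge1$ Frobenius twists of non-trivial restricted modules, and $Q\ge q^{1/e}$. Each factor has dimension at least $\rho+1$, and at least $2\rho$ unless it is the natural module in type $A$ or its dual. The natural module of a unitary group has $Q=q^2$. The same statements hold for unbounded $\rho$ and any even $q$.

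\smallskip
(F4) \cite{JP}. For a classical group of unbounded order in characteristic $2$, the first cohomology of the natural module vanishes for $SL(\ell,q)$ with $\ell\ge3$, and for unitary and orthogonal groups of unbounded dimension. For symplectic groups it is one-dimensional over $\F_q$, and the corresponding affine space consists of the quadratic forms polarizing to the symplectic form.

By Shapiro's lemma, the first cohomology of the fully deleted permutation module of $A_m$ over $\F_2$ ($m$ large) is zero for odd $m$ and one-dimensional for even $m$. In the latter case the affine space consists of the vectors of odd weight in $\F_2^m$ modulo the all-one vector.

\smallskip
(F5) \cite{Gu}. A non-abelian simple group with a subgroup of index $2^a>1$ is $A_{2^a}$, or $PSL(2,p)$ with $p=2^a-1$ prime.

\begin{lem}\label{simple}
Let $T$ be quasisimple with $\|T\|>0$, acting faithfully and irreducibly on an $\F_2$-space $S$ of dimension at most $d$. Then one of the following holds.
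\begin{enumerate}
\item[(i)] $T$ is of Lie type in characteristic $2$ and has bounded rank. The module $S$ has bounded dimension over $\End_T(S)$, and $\|S\|>0$.
\item[(ii)] $T=A_m$, and $S$ is the fully deleted permutation module.
\item[(iii)] $T$ is classical of unbounded dimension $\ell$ over $\F_q$ with $q$ even, and $S$ is the natural module or its dual.
\item[(iv)] $T$ is as in {\rm(iii)}, and has non-zero orbits of negligible length on $S$ and on $S^*$. Moreover $|S|\ge|T|^{1-o(1)}$, unless $T$ is a quotient of $SL(\ell,q)$ and $S$ is the space of alternating or of Hermitian forms on the natural module or its dual. In that case $|S|=|T|^{1/2+o(1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\dim S=O(\log|T|)$. For Lie type in odd characteristic, the Landazuri--Seitz bounds give $\log|T|=O(\log^2d)$, which is impossible. Alternating groups give (ii) by James's theorem. For both results see \cite[\S5.3]{KL}.

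In characteristic $2$ we use (F3). If the rank is bounded, then $2^e/e$ is bounded, which gives (i). Otherwise $\log|S|=O(\ell^2\log q)$ forces $e\le2$. By \cite[Thm.\,5.1]{Lu}, the module is then natural, or the large composition factor of the exterior square or of the adjoint module, or a tensor product of two twisted natural or dual modules.

In the non-natural cases $|S|\ge q^{\ell^2/2-O(\ell)}$, while highest weight vectors have orbits of length $q^{O(\ell)}$. This bound on $|S|$ is enough for the symplectic and orthogonal groups, whose order is $q^{\ell^2/2+O(\ell)}$. The linear and unitary groups have order $q^{\ell^2+O(\ell)}$, and inspecting the fields of definition gives $|S|\ge q^{\ell^2-O(\ell)}$ with the two stated exceptions.
\end{proof}

\section{Divisors of Power Sums}\label{arith}

This section proves the arithmetic half of the argument.

\begin{prop}\label{arithmetic}
Let $v=2^d\to\infty$, and let $0<k\le v$ satisfy \eqref{div}. Suppose that $k$ has a decomposition $k\sim UDc$, $D\preceq F$, with
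\begin{equation}\label{budget}
\|F\|\le1\qquad\text{and}\qquad\|c\|+\tfrac9{25}\|F\|<\tfrac8{15}.
\end{equation}
Then $k\in\{1,2,3,v-2,v-1,v\}$.
\end{prop}

\subsection{A ring of power sums}

Consider finitely many power sums, among them $v$ and $2^{\lfloor\sqrt2d\rfloor}$. Integer sequences modulo constants form a torsion-free group. So we can choose a finitely generated group $\Gamma$ of powers of $2$, containing no constant except $1$, such that the given power sums lie in $\Q[\Gamma]$. In a non-trivial linear combination of elements of $\Gamma$ the largest term dominates. Hence $\Q[\Gamma]$ is a ring of Laurent polynomials.

Write $\Gamma=\Gamma_0\times\Gamma_1$, where $\Gamma_0$ consists of the elements of exponent $0$. The exponent embeds $\Gamma_1$ as a dense subgroup of $\mathbb R$. Put
\[
K=\Q(\Gamma_0),\qquad R=K[\Gamma_1].
\]
The non-zero elements of $K$ are negligible, and $R$ is a unique factorization domain. Each element of $R$ is a negligible multiple of a power sum.

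For $0\ne x\in R$, the number $\|x\|$ is the largest exponent of a monomial of $x$. Let $\ord x$ be the smallest. Both are additive. The $2$-adic valuation of $x$ is $(\ord x+o(1))d$, so $R^+:=R\cap\OO$ is defined by $\ord x\ge0$. Let $R[a,b]$ be the $K$-span of the monomials with exponent in $[a,b]$.

We normalize the primes of $R$ by $\ord\pi=0$. Eisenstein's criterion at $3$ and $5$ in $\Z[\frac12][\Gamma_0]$ shows that $v-3$ and $v-5$ are primes of $R$.

We count dimensions as follows. Fix a basis $\gamma_1,\dots,\gamma_r$ of $\Gamma_1$, and admit only monomials $\prod\gamma_i^{n_i}$ with $|n_2|,\dots,|n_r|\le N$. By Weyl's equidistribution theorem, the admitted part of $R[a,b]$ has dimension $(b-a+o(1))CN^{r-1}$ as $N\to\infty$, with $C$ independent of $a$ and $b$. We say that $R[a,b]$ has \emph{size} $b-a$, and we measure spaces of polynomials over $R$ in the same units.

All operations below change $N$ by $O(1)$, which does not affect sizes. For example, if $\ord x=0$, the multiples of $x$ in $R[0,b]$ form $xR[0,b-\|x\|]$. So the condition of divisibility by $x$ reduces a size by at most $\|x\|$. In the end $N$ is fixed, so that the polynomials obtained are fixed elements of $R[Y]$.

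\begin{lem}\label{runge}
Let $0\ne y\in\OO$ be algebraic of degree $\delta$ over the field of fractions of $R$, with monic minimal polynomial $P$. Put $\eta=\|y\|$.
\begin{enumerate}
\item[(a)] The coefficient of $Y^{\delta-j}$ in $P$ lies in $R[0,j\eta]$.
\item[(b)] Let $\pi$ be a prime of $R$ with valuation $v_\pi$, and let $e\ge1$ and $a$ be fixed integers. Suppose that $D\preceq\pi^e$ and $D\preceq y-a$. Write $P=\sum c_i(Y-a)^i$ and $\mu=\min_i\,(i+v_\pi(c_i)/e)$. Then $\delta\|D\|\le\mu\|\pi^e\|$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together; for (a) alone take $\pi=v-3$ and $D=1$. Rescale $P$ to a primitive polynomial in $R[Y]$ whose coefficients have minimal order $0$.

Give the monomial $\gamma Y^i$ the \emph{weight} $\|\gamma\|+i\eta$. Let $\Delta\ge\delta\eta$ be the largest weight in $P$, and let $\delta'\le\delta$ be the largest degree in $Y$ of a monomial of $P$ of weight $\Delta$. For $A=\sum a_i(Y-a)^i$ put $\nu(A)=\min(i+v_\pi(a_i)/e)$. Let $\mu=\nu(P)$ and $g=\|\pi^e\|$. The largest weight, the minimal order and $\nu$ are all additive on products.

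Let $\mathcal V(h,\Lambda,m)$ consist of the $A\in R^+[Y]$ of degree less than $h$, with weights at most $\Lambda$ and $\nu(A)\ge m$. Suppose that $m\in\frac1e\Z$, and that $\Lambda$ is large compared with $h$ and $m$. Expanding in powers of $Y-a$ shows that this space has size
\[
\sum_{i<h}\bigl(\Lambda-i\eta-g\max(m-i,0)\bigr).
\]
Take integers $m\ge\mu$ and $h>m+\delta$. By Gauss's lemma, the multiples of $P$ in $\mathcal V=\mathcal V(h,\Lambda,m)$ form $P\cdot\mathcal V(h-\delta,\Lambda-\Delta,m-\mu)$. So $\mathcal V$ modulo $P$ has size
\begin{equation}\label{size}
\delta\Lambda+(h-\delta)(\Delta-\delta\eta)-g\mu m+O(1),
\end{equation}
where the constant is independent of $h$, $\Lambda$ and $m$.

Modulo $P$, a monomial $\gamma Y^i$ with $i\ge\delta'$ is a $K$-linear combination of monomials of two kinds. Some have the same weight and smaller degree in $Y$, and the others have a weight smaller by at least a fixed amount. After a number of such replacements bounded independently of $N$, every monomial of weight at least $m\|D\|$ has degree less than $\delta'$. Retaining only these monomials defines a linear map from $\mathcal V$ to a space of size $\delta'(\Lambda-m\|D\|)$.

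If $A$ lies in the kernel, then $\|A(y)\|<m\|D\|$. But $D^m\preceq A(y)$, so $A(y)=0$ and $P$ divides $A$. Hence \eqref{size} is at most $\delta'(\Lambda-m\|D\|)$.

Letting $\Lambda\to\infty$ gives $\delta'=\delta$. Then $h\to\infty$ gives $\Delta=\delta\eta$. So the leading coefficient of $P$ lies in $K$, and (a) follows. Finally $m\to\infty$ gives (b).
\end{proof}

\begin{Cor}\label{coprime}
If the non-zero elements $x,x'\in R^+$ are coprime in $R$ and $\ord x'=0$, then they are coprime in $\OO$.
\end{Cor}

\begin{proof}
Apply (b) with $y=x$, $a=0$ and $e=1$ to each prime factor $\pi$ of $x'$. Here $\mu=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{arithmetic}}

We may assume $k>5$. Choose $R$ containing $U$ and $F$; then $\ord F=0$. Put $y=k/U\in\OO$, $f=\|F\|$, and
\[
G_j=(v-3,\,k-j)\quad(1\le j\le3),\qquad G'_j=(v-5,\,k-j)\quad(1\le j\le5).
\]
These eight numbers and $k$ are pairwise coprime in $\OO$. By \eqref{div}, we have $\prod G_j\sim v-3$ and $\prod G'_j\sim v-5$.

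\medskip
\emph{Step 1: $k$ is algebraic over $R$.}
Write $\|D\|=\theta f$ with $0\le\theta\le1$, so that $\eta:=\|y\|=\theta f+\|c\|$. Let $h$ be a large multiple of $15$, and put
\[
m=\lfloor\theta h\rfloor,\qquad\Lambda=m\|D\|+\tfrac8{15}h-1 .
\]
Consider the polynomials $A=\sum_{i<h}a_iY^i$ with $a_i\in R[0,\Lambda-i\eta]$. Write $U^hA(Y/U)=\sum_i a_{ij}(Y-j)^i$. We impose the following conditions in $R$:
\begin{align*}
F^{m-i}&\mid a_i&&(i<m),\\
(v-3)^{h/3-i}&\mid a_{ij}&&(i<h/3,\ 1\le j\le3),\\
(v-5)^{h/5-i}&\mid a_{ij}&&(i<h/5,\ 1\le j\le5).
\end{align*}
The solutions form a space of size at least
\[
h\Lambda-\frac{h^2}2\Bigl(\eta+\theta^2f+\frac13+\frac15\Bigr)-O(h)
=\frac{h^2}2\Bigl(\frac8{15}-\|c\|-\theta(1-\theta)f\Bigr)-O(h).
\]
This is positive by \eqref{budget}, so there is a solution $A\ne0$.

The value $A(y)$ is divisible in $\OO$ by $D^m$. Also $U^hA(y)$ is divisible by each $G_j^{h/3}$ and each $(G'_j)^{h/5}$. By coprimality, $A(y)$ has a divisor of exponent $\Lambda+1$. Since $\|A(y)\|\le\Lambda$, we conclude that $A(y)=0$.

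\medskip
\emph{Step 2: the trace.}
Let $P$ be the monic minimal polynomial of $k$, of degree $\delta$. Apply Lemma~\ref{runge}\,(b) with $\pi=v-3$, $e=1$, $a=j$ and the divisor $G_j$. We get integers $\mu_j\ge\delta\|G_j\|$ such that $(Y-j)^{\mu_j}$ divides $P$ modulo $v-3$. Since $\sum\|G_j\|=1$, it follows that
\[
\mu_j=\delta\|G_j\|\qquad\text{and}\qquad P\equiv\prod_{j=1}^3(Y-j)^{\mu_j}\pmod{v-3}.
\]
The same holds modulo $v-5$, with integers $\mu'_j=\delta\|G'_j\|$.

The trace $\tau$ of $k$ lies in $R[0,1]$. It is congruent to $\tau_3=\sum j\mu_j$ modulo $v-3$ and to $\tau_5=\sum j\mu'_j$ modulo $v-5$. As $(\tau-\tau_3)/(v-3)\in R[0,0]=K$, we obtain
\begin{equation}\label{trace}
\tau=\tau_3+\tfrac12(\tau_5-\tau_3)(v-3)\ne0 .
\end{equation}
If $\delta=1$, then $k=\tau$ with $1\le\tau_3\le3$ and $1\le\tau_5\le5$. Since $v-3$ is odd and $0<k\le v$, we have $\tau_5-\tau_3\in\{0,2\}$, and the proposition follows. So it suffices to show that $k$ is a power sum, since $R$ may then be chosen to contain $k$.

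\medskip
\emph{Step 3: $P$ involves only one variable of $\Gamma$.}
Choose $Z$ in a basis of $\Gamma$ such that $v$ is a constant times a positive power of $Z$. Let $\partial$ be a derivation of $\Q(\Gamma)$ of the form $\partial\gamma=\chi(\gamma)\gamma$, where $\chi\colon\Gamma\to\Q$ is a homomorphism with $\chi(Z)=0$. It preserves $K$ and each $R[a,b]$, and $\partial v=0$. Let it act on polynomials coefficientwise.

Suppose that $\partial P\ne0$. Since $\partial P$ has degree less than $\delta$, the number $x=(\partial P)(k)$ is non-zero. By Lemma~\ref{runge}\,(a), we have $\|x\|\le\delta\|k\|$. We now collect divisors of $x$.

As $\partial$ annihilates $v-3$ and $v-5$, the number $x$ is divisible by each $G_j^{\mu_j}$ and each $(G'_j)^{\mu'_j}$. Their product has exponent $\delta\sigma$, where
\begin{equation}\label{sigma}
\sigma=\sum_{j=1}^3\Bigl(\frac{\mu_j}\delta\Bigr)^2+\sum_{j=1}^5\Bigl(\frac{\mu'_j}\delta\Bigr)^2\ge\frac13+\max\Bigl(\frac15,\frac1\delta\Bigr).
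\end{equation}

Let $\sum q_iY^i=U^{-\delta}P(UY)$ be the minimal polynomial of $y$. Its coefficients lie in $R^+$ by Lemma~\ref{runge}\,(a). In particular $U$ divides $\tau$ in $R$. By \eqref{trace}, $U$ is therefore a unit of $R$ times a polynomial in $\Q[Z]$, and so $\partial U/U\in K$. Thus
\[
x=U^\delta\sum_iq_i'y^i,\qquad q'_i=\partial q_i+(\delta-i)\frac{\partial U}Uq_i\in R^+ .
\]
Factorize $F\sim\prod\pi^{e_\pi}$ in $R$, and write $D\sim\prod D_\pi$ with $D_\pi\preceq\pi^{e_\pi}$. Put $g_\pi=\|\pi^{e_\pi}\|$ and $\|D_\pi\|=\theta_\pi g_\pi$. Lemma~\ref{runge}\,(b), applied to $y$ with $a=0$, gives $v_\pi(q_i)\ge e_\pi(\delta\theta_\pi-i)$. Hence
\[
v_\pi(q'_i)\ge e_\pi(\delta\theta_\pi-1-i).
\]
Now use $D\preceq y$ and compare $p$-adic valuations at every rational prime $p$. This shows that the terms $q'_iy^i$ have a common divisor which divides $D^\delta$ and has exponent at least $\sum(\delta\theta_\pi-1)\|D_\pi\|$.

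This divisor and $U$ are coprime to the $G_j$ and $G'_j$. Therefore
\[
\delta\|U\|+\sum_\pi(\delta\theta_\pi-1)\theta_\pi g_\pi+\delta\sigma\le\delta\|k\|=\delta\Bigl(\|U\|+\sum_\pi\theta_\pi g_\pi+\|c\|\Bigr).
\]
Using $\sum g_\pi=f\le1$, we deduce that
\begin{align*}
\sigma&\le\|c\|+\sum_\pi\theta_\pi\Bigl(1+\frac1\delta-\theta_\pi\Bigr)g_\pi\le\|c\|+\frac f4\Bigl(1+\frac1\delta\Bigr)^2\\
&\le\|c\|+\frac9{25}f+\max\Bigl(0,\frac1\delta-\frac15\Bigr).
\end{align*}
By \eqref{budget}, this contradicts \eqref{sigma}. So every such $\partial$ annihilates $P$. Its coefficients therefore lie in $\Q(Z)\cap R=\Q[Z,Z^{-1}]$.

\medskip
\emph{Step 4: $k$ is a power sum.}
The equation $P=0$ now defines a fixed irreducible curve over $\Q$ in $\mathbb G_m\times\mathbb A^1$. It has infinitely many points $(Z,k)$ over $\Z[\frac12]$. By the Siegel--Mahler theorem \cite[Ch.\,8]{La}, its normalization has genus $0$ and at most two points at infinity.

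The zeros and poles of $Z$ lie at infinity. So there is exactly one of each, and both are rational. Hence the curve has a parameter $T$ over $\Q$ with $Z=aT^\delta$, where $a\in\Q^*$, and with $k\in\Q[T,T^{-1}]$. As $Z$ is a power of $2$, the rational number $T$ is a constant times a power of $2$. So $k$ is a power sum, as required.\qed

\section{Orbits of Irreducible Affine Groups}\label{orbits}

Throughout this section, $L$ is a group of affine transformations of an $\F_2$-space $W$ whose linear part is irreducible, and $\Omega\ne W$ is an orbit. We put $\gamma=\|W\|$ and $m=\|M(\Omega)\|$, and assume that $0<\gamma\le1$. We use the same letter for an affine space and its space of directions.

\begin{prop}\label{orbit}
One of the following holds.
\begin{enumerate}
\item[(0)] $\|\Omega\|=\gamma$, and $|\Omega|\sim U$ for a power sum $U$.
\item[(1)] $m\ge3\|\Omega\|-\gamma$.
\item[(2)] $m\ge0$, and $|\Omega|$ has a decomposition with $F=1$ and $\|c\|\le\gamma/2$.
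\item[(3)] $m\ge0$, and $|\Omega|$ has a decomposition with $c=1$ and $\|F\|\le\gamma$.
\item[(4)] $m\ge-3\gamma/2$, and $|\Omega|$ has a decomposition with $c=1$ and $\|F\|\le\gamma/2$.
\end{enumerate}
\end{prop}

As $\Omega\ne W$, the group $L$ contains no non-trivial translation. So it is isomorphic to its linear part. If $N\le L$ has negligible index and $x\in\Omega$, then $|\Omega|\sim|x^N|$.

Call $\Omega$ \emph{tame} if $|\Omega|$ has a decomposition with $c=1$ and $\|F\|\le\gamma$, where moreover $\|F\|\le\gamma/2$ in case $|\Omega|\ge|W|/2$.

\begin{lem}\label{tame}
A tame orbit satisfies {\rm(0)}, {\rm(3)} or {\rm(4)}.
\end{lem}

\begin{proof}
By Lemma~\ref{moment}\,(a), we have (3) if $|\Omega|<|W|/2$. Otherwise we have (4), unless $\|W\setminus\Omega\|<\gamma/2$. In the remaining case,
\[
\|W\setminus\Omega\|<\gamma/2\le\gamma-\|D\|=\|U\|.
\]
Expanding $1/U$ in a geometric series about the leading term of $U$, we find $U_0\in R^+$ with $\bigl\||W|/U-U_0\bigr\|<0$. Then $|\Omega|/U-U_0$ is an element of $\OO$ of negative exponent, so it is zero. Thus $|\Omega|=UU_0\in R$, which gives (0).
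\end{proof}

\begin{lem}\label{bounded}
Suppose that $W=\F_Q^s$ with $s$ bounded, and that $L$ has a subgroup $AE$ of negligible index whose linear part lies in $GL(s,Q)$. Assume the following.
\begin{enumerate}
\item[(a)] $E$ is subnormal in $L$, and is a central product of quasisimple groups $E_i$ of Lie type in characteristic $2$ and of unbounded order.
\item[(b)] $A$ is abelian of odd order and centralizes $E$.
\item[(c)] Either $L$ fixes the origin, or $A=1$ and no $E_i$ acts on a composition factor of $W$ as $SL(\ell,q)$ on its natural module or its dual with $\ell\ge3$.
\end{enumerate}
Then $\Omega$ is tame.
\end{lem}

\begin{proof}
The number and the ranks of the $E_i$ are bounded. So $|E|$ and the orders of the maximal tori of $E$ are power sums, up to bounded factors.

First let $S\le E$ be any subgroup. By (F1) and the Schur--Zassenhaus theorem, $|S|\sim2^a|S_1|\cdots|S_j||A_0|$. Here the $S_i$ are simple groups of Lie type as in (F1), and $A_0\le S$ is abelian of odd order. Apply (F2) in the simply connected cover of $E$. After passing to a subgroup of bounded index, we may assume that $A_0$ lies in a maximal torus $T$ of $E$. Hence
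\[
|E:S|\sim\frac{U_1}{U_2}\,|T:A_0|
\]
with $U_1,U_2\in R^+$ coprime and $\ord U_2=0$. Corollary~\ref{coprime} gives $U_2\preceq|T:A_0|$. Thus
\begin{equation}\label{index}
|E:S|\sim U_1D_1\qquad\text{with}\qquad D_1\preceq|T| .
\end{equation}

Let $x\in\Omega$, and let $S$ be the stabilizer in $E$ of the orbit $x^A$. Then $|\Omega|\sim|x^A|\,|E:S|$. The $\F_2$-algebra generated by $A$ is a product of at most $s$ fields. The order of its unit group $A^+$ is an odd power sum, divisible by $|x^A|$. The group $A^+T$ is abelian of odd order, so it has fewer than $|W|$ elements. Also $A^+\cap T\le Z(E)$ is bounded. So \eqref{index} gives a decomposition with $F\sim|A^+||T|$ and $\|F\|\le\gamma$.

Now suppose that $|\Omega|\ge|W|/2$. The orbit $x^{A^+E}$ is a union of $AE$-orbits of equal length, each of exponent $\gamma$. So its length is also $\sim|\Omega|$, and we may replace $A$ by $A^+$. Then $|x^A|$ is a product of numbers $2^j-1$, one for each of the above fields that does not annihilate $x$. It is thus a power sum, and we may take $F\sim|T|$.

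Call $E_i$ \emph{exceptional} if it is $SL(\ell,q)$ with $\ell\ge3$ and $[W,E_i]$ is its natural module or the dual. On this summand the other $E_j$ act trivially and $A$ acts by scalars. So the summand contributes a factor $1$ or $q^\ell-1$ to the orbit length. We absorb these factors into $U$, and apply the preceding argument to the other $E_i$ on the remaining summand. It is therefore enough to prove that $\sum t_i\le\gamma/2$, where $t_i$ is the exponent of a maximal torus of $E_i$ and the sum is over the non-exceptional $E_i$.

Let $W_0$ be a non-trivial irreducible $E$-summand of $W$. Over its endomorphism field $\F_{Q_0}$ it is a tensor product of modules of dimensions $d_i\ge2$, for the $E_i$ with $i$ in some set $I$. A torus of $E_i$ maps into $SL(d_i,Q_0)$ with bounded kernel, so $t_i\le(d_i-1)\|Q_0\|$.

If $|I|\ge2$, then $\sum(d_i-1)\le\frac12\prod d_i$, and hence $\sum_{i\in I}t_i\le\frac12\|W_0\|$. If $I=\{i\}$, then $t_i\le\rho\|q\|$ in the notation of (F3), and $(\rho+1)^e/e\ge2\rho$ for $e\ge2$. So (F3) gives the same inequality, unless $W_0$ is the natural module or its dual for $SL(\ell,q)$ with $\ell\ge3$. In that case $t_i\le\|W_0\|$.

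A non-exceptional $E_i$ acts on a summand of the former kind, or on two summands of the latter kind. Adding up gives $\sum t_i\le\gamma/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{orbit}]
If $\|L\|\le\gamma/2$, then (2) holds with $c=|\Omega|$, by Lemma~\ref{moment}\,(a). So let $\|L\|>\gamma/2$. By Lemmas~\ref{moment}\,(b) and~\ref{tame}, it suffices to establish (2), or that $\Omega$ is tame, or that there is a non-constant invariant function whose spectrum has negligible size.

\medskip
\emph{Case 1: $L$ fixes a point.}
\smallskip

Take this point as the origin. An orbit $O\subseteq W^*\setminus\{0\}$ gives the invariant function $\sum_{u\in O}\chi_u$. So we may assume that no such orbit has negligible length.

Let $W=W_1\oplus\dots\oplus W_r$ be a decomposition permuted by $L$, with $r$ maximal. The stabilizer of $W_1$ induces a primitive group $L_1$ on it. Since $\bigcup W_i^*$ is invariant, $r$ is bounded, and hence $\|L_1\|>0$. Let $\F_Q$ be a maximal subfield of $\End(W_1)$ normalized by $L_1$, and put $s=\dim_{\F_Q}W_1$. The centralizer $C$ of $\F_Q$ in $L_1$ has index at most $d$.

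\smallskip
\emph{Subcase: $s$ bounded.}
Then $L$ has a normal subgroup of negligible index inside $GL(rs,Q)$. Apply (F1) to this subgroup. Irreducibility gives $N_3=1$. The centralizer of $N_2$ in $N_1$ has bounded index, and it is the central product of $N_2$ with quasisimple groups of Lie type. After discarding the factors of bounded order, Lemma~\ref{bounded} applies with $A=N_2$.

\smallskip
\emph{Subcase: $s$ unbounded.}
Now $Q$ is negligible. A normal subgroup of $L_1$ inside $C$ generates a semisimple $\F_Q$-algebra. Its centre is a field by primitivity, and equals $\F_Q$ by maximality. In particular, such a subgroup is scalar if it is abelian. By P.~Hall's theorem, the Fitting subgroup $C_0$ of $C$ is a central product of scalars and extraspecial groups.

Let $C_1,\dots,C_t$ be the components of $C$. Then
\[
W_1=X_0\otimes X_1\otimes\dots\otimes X_t\otimes Y
\]
over $\F_Q$, where $C_i$ is absolutely irreducible on $X_i$. The pure tensors in $W_1^*$ form an $L_1$-invariant set. Their number is at most $Q^\Sigma$, where $\Sigma$ is the sum of the dimensions of the factors. As this number is not negligible, $s/\Sigma$ is bounded. It follows that all factors but one have bounded product of dimensions.

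Modulo scalars, $C$ acts faithfully on $C_0C_1\cdots C_t$. The group $C_0$ has order at most $Qs^2$ and is generated by $O(\log s)$ elements, so $|\Aut(C_0)|$ is negligible. So is $|\Aut(C_i)|$ whenever $\dim X_i$ is bounded. Since $\|L_1\|>0$, the large factor belongs to a component, say $C_1$. As $|\Out(C_1)|=O(d^2)$, the group $C_1$ is normal of negligible index in $L_1$.

Apply Lemma~\ref{simple} to an irreducible $C_1$-submodule $S$ of $W_1$. Case (i) is impossible because $\dim X_1$ is unbounded. Cases (ii) and (iv) give an orbit of negligible length on $W^*\setminus\{0\}$. So does (iii) if $|S|$ is negligible. Thus $C_1$ is classical, and $W_1$ is a sum of boundedly many natural modules.

Embed $L$ in $L_1\wr S_r$. The normal subgroup $L\cap C_1^r$ has negligible index and projects onto each factor. Its derived subgroup is therefore a central product of quasisimple groups, each acting as $C_1$ on some of the $W_i$ and trivially on the others.

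An orbit of one of these groups is an orbit on tuples of boundedly many vectors and covectors. By Witt's lemma, it consists of all tuples with prescribed linear relations and prescribed values of the forms and pairings. Count such tuples one entry at a time. Each step counts the solutions of linear equations and of at most one quadratic or Hermitian equation outside a given subspace, and that number is a power sum. So $\Omega$ is tame with $F=1$.

\medskip
\emph{Case 2: $L$ fixes no point.}
\smallskip

We use the following remark.

\smallskip
$(*)$ \emph{Let $H_1$ and $H_2$ be commuting affine groups on a space $V$. If $V$ is a semisimple $H_1$-module and $H_2$ fixes no non-zero vector, then $H_1$ fixes a point.}
\smallskip

Indeed, the action of $H_1$ defines an $H_2$-invariant class in $H^1(H_1,V)$. As an $H_2$-module, this group is a sum of modules $\Hom_{H_1}(S,V)$ with $S$ irreducible. Each of these embeds in $V$, so the class is zero.

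A minimal normal subgroup $N$ of $L$ fixes no non-zero vector. It fixes no point either, since that point would be unique and hence fixed by $L$. So $N$ is neither a $2$-group nor of odd order. Thus $N=T_1\times\dots\times T_t$ with isomorphic non-abelian simple factors.

The irreducible $N$-summands of $W$ are conjugate under $L$. If two factors acted non-trivially on each of them, $(*)$ would give a fixed point of $N$. Hence $W$ is the product of affine spaces $W_i$ with directions $[W,T_i]$, and $T_j$ acts trivially on $W_i$ for $j\ne i$.

Let $X$ be the irreducible group induced on $W_1$ by $N_L(T_1)$, and put $T=T_1$. Then $T$ has no fixed point on $W_1$, and $(*)$ shows that $C_X(T)=1$. So $T\le X\le\Aut(T)$ and $L\le X\wr S_t$. An $X$-invariant non-constant function on $W_1$ can be transported to all the $W_i$ and summed. This gives an $L$-invariant non-constant function, whose spectrum is at most $t$ times as large.

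\smallskip
\emph{Subcase: $t$ unbounded.}
Then $t|W_1|$ is negligible, so we are done if $X$ is intransitive on $W_1$. Suppose that $X$ is transitive. As $\Omega\ne W$, the group $T$ is intransitive, with orbits of some length $2^a>1$. By (F5), $|X:T|=2$ and $\dim W_1=a+1$.

The groups $A_{2^a}$ and $PSL(2,2^a-1)$ have no faithful representation of dimension $a+1$ over $\F_2$ unless $a=3$. For $a=3$, the group $S_8$ does not embed in $GL(4,2)$, and $PSL(2,7)$ has no semisimple $4$-dimensional module without fixed vectors. This is a contradiction.

\smallskip
\emph{Subcase: $t$ bounded.}
Then $|L:N|$ is negligible and $\|T\|>0$. Apply Lemma~\ref{simple} to an irreducible $T$-submodule $S$ of $W_1$. In case (i), Lemma~\ref{bounded} applies with $E=N$ and $A=1$; its hypothesis (c) follows from (F4).

In cases (ii) and (iii), (F4) shows that $T$ is alternating or symplectic, and that $H^1(T,S)$ is one-dimensional over $\End_T(S)$. The class of the affine action thus comes from a unique submodule isomorphic to $S$. This submodule is $X$-invariant, so $W_1=S$, and the affine space is as described in (F4).

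For $T$ alternating, $\sum_{i<j}(-1)^{x_i+x_j}$ is an $X$-invariant function of the required kind. For $T$ symplectic, the orbit lengths of $N$ are products of numbers $\frac12q^{\ell/2}(q^{\ell/2}\pm1)$. So $\Omega$ is tame with $F=1$.

There remains case (iv). Suppose first that $|W_1|\ge|T|^{1-o(1)}$. The odd part of $|T|$ is $|T|^{1/2+o(1)}$, so the odd part $c$ of $|\Omega|$ has $\|c\|\le\gamma/2$. Let $O$ be a non-zero orbit of $L$ on vectors, of negligible length. As $O$ spans $W$, some point of $\Omega$ differs from a point outside $\Omega$ by an element of $O$. By transitivity every point of $\Omega$ does. Hence $|\Omega|\le|O|\,|W\setminus\Omega|$, and Lemma~\ref{moment}\,(a) gives $m\ge0$. So (2) holds.

Otherwise $W_1=S$, the group $T$ is a quotient of $SL(\ell,q)$, and $S^*$ is a space of alternating or Hermitian forms. For $u\in S^*$, the stabilizer $X_u$ multiplies $\chi_u$ by a sign character $s_u$.

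Let $u_1,u_2$ be forms of rank $6$ such that $u=u_1+u_2$ has rank $12$. The group $T$ is transitive on the forms of rank $6$, on those of rank $12$, and on such pairs $(u_1,u_2)$. All three sets are $X$-invariant. The stabilizer in $T$ of a form of rank $6$ or $12$ has no subgroup of index $2$: it is perfect in the alternating case, and has abelianization of odd order in the Hermitian case.

So $s_{u_1}$, $s_{u_2}$ and $s_u$ come from characters of $X/T$, and the first two come from the same character. On $X_{u_1}\cap X_{u_2}$, which covers $X/T$, we have $s_u=s_{u_1}s_{u_2}=1$. Hence $s_u$ is trivial. The sum of the $X$-images of $\chi_u$ is therefore a non-constant invariant function. Its spectrum has size $q^{O(\ell)}$, which is negligible.
\end{proof}

\section{Proof of the Main Theorem}

A non-trivial $t$-design with $t\ge6$ is a non-trivial $6$-design. So let $\D$ be a non-trivial $6$-design with $v>32$ points, on which $G\le\Aut(\D)$ acts flag-transitively. Then $6<k<v-6$, and the stabilizer $G_B$ of a block $B$ is transitive on $B$. By Proposition~\ref{start}, $G$ is of type (A) or (B). We show that $v$ is bounded in each case.

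\subsection{Groups of Automorphisms of Affine Type}

Suppose that there are examples with $G=AGL(d,2)$ and $d\to\infty$, and adopt the conventions of Section~\ref{conv}. By Lemma~\ref{design} and Proposition~\ref{arithmetic}, it suffices to find a decomposition of $k$ satisfying \eqref{budget}.

Fix $x\in B$, and put $A_0=AG(d,2)$, $B_0=B$ and $H_0=G_B$. Suppose that $B_{i-1}$ is an orbit of $H_{i-1}$ on an affine space $A_{i-1}\ne\{x\}$. Let $W_i$ be the quotient of $A_{i-1}$ by a maximal invariant space of directions, and let $\Omega_i$ be the image of $B_{i-1}$ in $W_i$. Let $A_i$ be the fibre containing $x$, and let $H_i$ be its stabilizer in $H_{i-1}$. Then $B_i=B\cap A_i$ is an orbit of $H_i$. The group induced on $W_i$ is irreducible, and for every $j$ we have
\[
k=|\Omega_1|\cdots|\Omega_j|\,|B_j|,\qquad v=|W_1|\cdots|W_j|\,|A_j| .
\]
Repeated use of Lemma~\ref{fibre}, together with $M(B)\le15$, gives
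\begin{equation}\label{tower}
M(\Omega_j)\,\frac{|B_j|^3}{|A_j|}\le M(B_{j-1})\le15\bigl(|\Omega_1|\cdots|\Omega_{j-1}|\bigr)^2 .
\end{equation}

The steps with $\Omega_i=W_i$ together contribute a power of $2$ to $k$. Consider the other steps in order. We pass over such a step if $\|W_i\|\ge\frac1{100}$ and alternative (0) of Proposition~\ref{orbit} holds. This can happen at most $100$ times. If no other step occurs, then $k\sim U$ for a power sum $U$, and we are done.

Otherwise we stop at some step $j$. Then $|\Omega_1|\cdots|\Omega_{j-1}|\sim U_0$ for a power sum $U_0$, and $\beta=\|U_0\|$ is also the exponent of $|W_1|\cdots|W_{j-1}|$. Put $\gamma=\|W_j\|$ and $m=\|M(\Omega_j)\|$. From $B_j\subseteq A_j$ and from \eqref{tower} we get
\[
\|B_j\|\le1-\beta-\gamma,\qquad3\|B_j\|\le1+\beta-\gamma-m .
\]
Adding these inequalities eliminates $\beta$, and so
\begin{equation}\label{rest}
\|B_j\|\le\min\Bigl(1-\gamma,\ \frac{1-\gamma}2-\frac m4\Bigr).
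\end{equation}

A decomposition $|\Omega_j|\sim UDc$ with $D\preceq F$ yields the decomposition $k\sim(U_0U)\,D\,(c|B_j|)$. We must check that
\[
\kappa:=\|c\|+\|B_j\|+\tfrac9{25}\|F\|<\tfrac8{15}.
\]

\smallskip
\emph{Case} $\gamma<\frac1{100}$. Take $c=|\Omega_j|$ and $F=1$. Lemma~\ref{moment}\,(a) gives $m\ge-3\gamma$, so $\kappa\le\frac12+\frac54\gamma<\frac8{15}$.

\smallskip
Otherwise one of the alternatives (1)--(4) of Proposition~\ref{orbit} holds, and we apply \eqref{rest}.

\smallskip
\emph{Case} (1). With $c=|\Omega_j|$ and $F=1$, we have $\kappa\le\frac12+\frac14(\|\Omega_j\|-\gamma)\le\frac12$.

\smallskip
\emph{Case} (2). Here $\kappa\le\frac12\gamma+\frac12(1-\gamma)=\frac12$.

\smallskip
\emph{Case} (3). Here $\kappa\le\frac12(1-\gamma)+\frac9{25}\gamma\le\frac12$.

\smallskip
\emph{Case} (4). Here
\[
\kappa\le\min\Bigl(1-\gamma,\ \frac12-\frac\gamma8\Bigr)+\frac9{50}\gamma .
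\]
The right-hand side is largest at $\gamma=\frac47$, where it equals $\frac{93}{175}<\frac8{15}$.

\smallskip
In every case $\|F\|\le\gamma\le1$. So Proposition~\ref{arithmetic} gives $k\le3$ or $k\ge v-2$, a contradiction. Hence $d$ is bounded.

\subsection{Groups of Automorphisms of Almost Simple Type}\hfill

\smallskip
\emph{Case} $G\ge A_v$. The group is transitive on the $k$-subsets, so $\D$ is trivial.

\smallskip
\emph{Case} $PSL(2,q)\le G\le P\Gamma L(2,q)$, $q=p^e$, $v=q+1$. Here $|G|\le6e\binom v3$. Proposition~\ref{start} gives
\[
k\le|G_B|=|G|/b\le6e .
\]
Every $6$-subset lies in a block, so
\[
\Bigl(\frac vk\Bigr)^6\le\binom v6\Big/\binom k6\le b\le|G|\le ev^3 .
\]
Hence $v^3\le6^6e^7\le6^6(\log_2v)^7$, and $v$ is bounded.

\medskip
Thus $v$ is bounded in all cases. As there are only finitely many designs on a given number of points, the Main Theorem follows.\qed

\end{document}
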